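\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ba}{\boldsymbol\alpha}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Singular continuous spectrum on nilpotent coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
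\maketitle

\begin{abstract}
We show that a periodic, uniformly elliptic Laplace--Beltrami operator with bounded measurable coefficients can have singular continuous spectrum when its group of periods is nilpotent. In dimension at least eight this happens for every virtually nilpotent deck group that is not virtually abelian. We decompose the operator over the characters of a distorted cyclic subgroup and prove that, on an arc of characters, a band function can be prescribed freely in a Gevrey class up to an additive constant.
\end{abstract}

\section{Introduction}

A basic problem of spectral geometry is to determine which kinds of spectrum occur on a regular covering $\tilde X$ of a closed manifold $X$, and how the answer depends on the deck group $\Gamma$. It goes back at least to Yau \cite[Chapter IX, Problem 37]{SY}; see also \cite{LP}. For $\Gamma=\ZZ^k$, Floquet theory shows that the spectrum consists of bands and has no singular continuous part \cite{GN,FS,Ku}. The latter fact is very robust. It only uses the analytic dependence of the Floquet operators on the quasimomentum, and it holds for arbitrary bounded measurable, uniformly elliptic coefficients. Absence of eigenvalues is much more delicate. It fails on certain abelian coverings by work of Kobayashi, Ono and Sunada \cite{KOS}, and on $\RR^3$ for H\"older coefficients by work of Filonov \cite{Fi}.

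Nilpotent groups are the first candidates for an extension of this theory. For instance, the theorem of Br\"uning and Sunada on band structure \cite{BS} applies to them. To our knowledge, it has remained open whether singular continuous spectrum is absent on nilpotent coverings. We answer this question in the negative, in the same class of coefficients in which the abelian theorem holds.

By a \emph{measurable metric} on $X$ we mean a measurable field $g$ of scalar products with $C^{-1}g_0\le g\le Cg_0$ for a smooth Riemannian metric $g_0$ and a constant $C$. We write $\Delta_g$ for the non-negative self-adjoint operator on $L^2(\tilde X,\mathrm{vol}_g)$ given by the form $\int|du|_g^2\,d\mathrm{vol}_g$ on $H^1(\tilde X)$. It is real, scalar, of second order and uniformly elliptic.

\begin{introtheorem}\label{thm:A}
Let $\tilde X\to X$ be a connected regular covering of a closed manifold of dimension at least $8$, with virtually nilpotent deck group $\Gamma$. Then $\Delta_g$ has empty singular continuous spectrum for every measurable metric $g$ on $X$ if and only if $\Gamma$ is virtually abelian.
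\end{introtheorem}

In particular, singular continuous spectrum occurs for a lattice-invariant measurable metric on every real Heisenberg group of dimension at least $9$. The only property of $\Gamma$ used in the construction is the following one. We call an element $z$ of infinite order \emph{quadratically distorted} if the word length of $z^N$ is $O(\sqrt N)$ as $N\to\infty$.

\begin{introtheorem}\label{thm:B}
Let $\tilde X\to X$ be a connected regular covering of a closed manifold of dimension at least $8$, whose deck group contains a quadratically distorted element. Then there is a measurable metric $g$ on $X$ such that $\Delta_g$ has a non-zero atomless spectral measure supported on a Cantor set of Hausdorff dimension zero.
\end{introtheorem}

This also applies to lattices in Sol, to the Baumslag--Solitar group $\mathrm{BS}(1,2)$ and to $\mathrm{SL}_3(\ZZ)$. Earlier examples of singular continuous spectrum rest on other mechanisms. The Riemannian manifolds of Simon \cite{Si} and of Jitomirskaya and Liu \cite{JL} are not periodic. The convolution operators of Grabowski and Vir\'ag \cite{GV} live on lamplighter groups and encode random potentials. Closest to our work is that of Kerner, Post, Sabri and T\"aufer \cite{KPST}, who obtain a singular band function on a periodic graph that is not locally finite. We also produce a singular band function, but for a local operator on a covering with compact base. In fact, we can prescribe it. Let $\TT=\RR/2\pi\ZZ$ and let $\cA$ be the real Banach algebra of functions $\sigma$ on $\TT$ with real Fourier coefficients and
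\[
 \|\sigma\|=\sum_{q\in\ZZ}|\hat\sigma(q)|\,e^{|q|^{9/10}}<\infty .
\]

\begin{introtheorem}\label{thm:C}
Let $\tilde X\to X$ be as in Theorem \ref{thm:B} and let $\sigma\in\cA$ be even. There are a measurable metric $g$ on $X$ and a real number $E$ such that multiplication by $E+\sigma$ on $L^2([1,\pi])$ is unitarily equivalent to a direct summand of $\Delta_g$.
\end{introtheorem}

The proof has two parts. We first build a surface with one handle for each $j\ge0$. The $j$-th handle has width about $j^{-1/3}$, length about $j^{1/2}$ and holonomy $z^j$. Tunnelling through it contributes about $\exp(-j^{5/6})$ to the $j$-th Fourier coefficient of a band function. This rate of decay is not quasi-analytic, and a fixed point argument on the lengths gives the required band function. We then place a thickening of the surface in $X$. This is possible because $z$ is distorted, so that a path of length $j^{1/2}$ can have holonomy $z^j$. Filonov's compactly supported eigenfunction, used in the normal directions, decouples the surface exactly from the rest of $X$ at all energies.

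The method does not give continuous metrics, because it repeats one normal profile at arbitrarily small scales. Whether smooth metrics or locally finite graphs can have singular continuous spectrum on nilpotent coverings is not decided here. We have not tried to optimise the dimension.

Section \ref{sec:prelim} collects the analytic tools. In Section \ref{sec:ends} we estimate the resolvent on the surface with all handles cut open. In Section \ref{sec:band} we close the handles and prescribe the band function. Section \ref{sec:cover} contains the embedding into $X$ and the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $n\ge8$, which will be the dimension of $X$. We write $\BB^k$ for the open unit ball of $\RR^k$ and $\br j=j+1$ for $j\ge 0$. The notation $a\asymp b$ means that the ratio of $a$ and $b$ is bounded above and below by positive constants.

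\subsection{Abelian coverings}

We use the following theorem of Filonov and Sobolev \cite{FS}; see also \cite{GN}. If a family of self-adjoint operators has compact resolvents that depend real-analytically on finitely many real parameters, then its direct integral with respect to Lebesgue measure has no singular continuous spectrum. The next proposition is a well-known consequence.

\begin{proposition}\label{prop:abelian}
If $\Gamma$ is virtually abelian, then $\Delta_g$ has no singular continuous spectrum for any measurable metric $g$.
\end{proposition}

\begin{proof}
Replacing $X$ by a finite covering, we may assume that $\Gamma=\ZZ^k$. Let $\omega_1,\dots,\omega_k$ be smooth closed $1$-forms whose periods define the covering. The Floquet transform identifies $\Delta_g$ with the direct integral of the operators given by the forms $\int_X|du+iu\sum_l\theta_l\omega_l|_g^2\,d\mathrm{vol}_g$. These forms are polynomial in $\theta$ and have the common domain $H^1(X)$. So the resolvents are compact and real-analytic in $\theta$.
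\end{proof}

\subsection{Compactly supported eigenfunctions}

\begin{theorem}[Filonov \cite{Fi}]\label{thm:filonov}
There are a continuous field $a$ of real symmetric positive definite matrices on $\RR^3$, a number $\lambda>0$ and a non-zero real compactly supported function $\varphi\in H^1(\RR^3)$ with $-\dv(a\nabla\varphi)=\lambda\varphi$ in the weak sense.
\end{theorem}

\begin{lemma}\label{lem:fibre}
For every $\Lambda>0$ there are an open set $Y\subset\BB^{n-2}$, a continuous metric $h$ on $Y$ that is uniformly equivalent to the Euclidean metric, and a compactly supported $\varphi\in H^1(Y)$ with $\|\varphi\|_{L^2(Y,h)}=1$ and $\Delta_h\varphi=\Lambda\varphi$ weakly.
\end{lemma}

\begin{proof}
Let $a,\lambda,\varphi$ be as in Theorem \ref{thm:filonov} and let $Y_0\subset\RR^3$ be an open ball containing the support of $\varphi$. Identify $Y=Y_0\times S^{n-5}$ with a relatively compact tubular neighbourhood of a sphere in $\BB^{n-2}$. The metric $a^{-1}\oplus(\det a)^{1/(n-5)}g_{S^{n-5}}$ has the standard product measure as its volume. So $\varphi$, regarded as a function on $Y$, is an eigenfunction with eigenvalue $\lambda$. It remains to multiply the metric and $\varphi$ by constants.
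\end{proof}

\subsection{Weighted surfaces}\label{sec:weighted}

Let $(S,g_S)$ be a complete Riemannian surface, $r>0$ a bounded smooth function on $S$, and $\Lambda>0$ a constant with
\begin{equation}\label{eq:slow}
 |d\log r|^2\le\Lambda/8 .
\end{equation}
We put
\[
 \mu=r^n\,\mathrm{vol}_S,\qquad Af=-r^{2-n}\dv(r^{n-2}\nabla f),\qquad H=r^{-2}(A+\Lambda).
\]
The operator $H$ is symmetric and non-negative on $C_c^\infty(S)\subset L^2(S,\mu)$. If $(Y,h,\varphi)$ is as in Lemma \ref{lem:fibre}, then the metric $r^2(g_S\oplus h)$ on $S\times Y$ has volume $\mu\otimes\mathrm{vol}_h$ and Dirichlet integral $\int(|d_Su|^2+|d_Yu|^2)r^{n-2}\,d\mathrm{vol}_S\,d\mathrm{vol}_h$. Hence, in the weak sense,
\begin{equation}\label{eq:separation}
 \Delta_{r^2(g_S\oplus h)}(f\otimes\varphi)=(Hf)\otimes\varphi\qquad\text{for }f\in C_c^\infty(S).
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $\Omega\subset S$ be a closed region with smooth compact, possibly empty, boundary. Let $W,W_0$ be smooth functions with $\re W\ge W_0\ge\Lambda/2$ on $\Omega$. Assume that $v\in L^2(\Omega,\mu)$ and $V\ge0$ are smooth and satisfy
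\[
 (A+W)v=0,\qquad (A+W_0)V\ge0,\qquad |v|\le V\text{ on }\partial\Omega .
\]
Then $|v|\le V$ on $\Omega$.
\end{lemma}

\begin{proof}
By Kato's inequality, $u=(|v|-V)_+$ satisfies $(A+\Lambda/2)u\le0$ weakly. It vanishes on $\partial\Omega$. Testing against $\xi^2u$ for a real $\xi\in C_c^\infty(S)$ gives
\[
 \frac\Lambda2\int\xi^2u^2r^{n-2}\,d\mathrm{vol}_S\le\int|d\xi|^2u^2r^{n-2}\,d\mathrm{vol}_S .
\]
By completeness there are cut-off functions $\xi_k\to1$ with $\sup|d\xi_k|\to0$. Taking $\xi=r\xi_k$ and using \eqref{eq:slow}, we obtain $\frac\Lambda4\int\xi_k^2u^2\,d\mu\le2\sup|d\xi_k|^2\int u^2\,d\mu\to0$. So $u=0$.
\end{proof}

The case $\Omega=S$, $W=\Lambda+r^2$, $V=0$ shows that $H^*+1$ is injective. So $H$ is essentially self-adjoint, and we use the same letter for its closure. Since the proof only involves $|v|$, the same holds for $H$ acting on sections of a flat unitary line bundle.

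\subsection{Perturbed Fourier series}\label{sec:fourier}

For $N\in\ZZ$ we put
\[
 w_N=e^{-|N|^{5/6}},\qquad \tau(N)=\frac{|N|^{1/6}}{2\Lambda}.
\]
The tunnelling amplitudes in Section \ref{sec:band} depend on the energy. This leads to series in the functions $e^{iN\theta+\tau(N)\sigma(\theta)}$ with coefficients that still depend on $\theta$. The next lemma makes these coefficients constant.

Let $\cX$ be the Banach space of sequences $c=(c_N)_{N\in\ZZ}$ in $\cA$ with $c_{-N}(\theta)=c_N(-\theta)$ and $\|c\|=\sup_N\|c_N\|/w_N<\infty$. Let $\cX_0\subset\cX$ consist of the sequences of constant functions. For even $\sigma\in\cA$ we define
\[
 \ev_\sigma(c)(\theta)=\sum_Nc_N(\theta)\,e^{iN\theta+\tau(N)\sigma(\theta)},\qquad
 (\Pi c)_N=\sum_q\hat c_{N-q}(q).
\]
The map $\ev_\sigma:\cX\to C(\TT)$ is bounded. So is $\Pi:\cX\to\cX_0$, because
\begin{equation}\label{eq:coefficient}
 |\hat c_{N-q}(q)|\le\|c\|\,w_N\,e^{|q|^{5/6}-|q|^{9/10}}.
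\end{equation}
Moreover, $\Pi$ is the identity on $\cX_0$.

\begin{lemma}\label{lem:normalform}
For every even $\sigma\in\cA$ of sufficiently small norm there is a linear map $J_\sigma:\cX\to\cX_0$ with $\ev_\sigma\circ J_\sigma=\ev_\sigma$ and $\|J_\sigma-\Pi\|\le C\|\sigma\|$, where $C$ does not depend on $\sigma$. On bounded sets, $J_\sigma$ is continuous for coordinatewise convergence.
\end{lemma}

\begin{proof}
Define $Q:\cX\to\cX$ by
\[
 (Qc)_N=\sum_q\hat c_{N-q}(q)\bigl(e^{(\tau(N-q)-\tau(N))\sigma}-1\bigr).
\]
Since $|\tau(N-q)-\tau(N)|\le\tau(q)$, the last factor has norm at most $\|\sigma\|\tau(q)e^{\tau(q)}$ when $\|\sigma\|\le1$. So \eqref{eq:coefficient} gives $\|Q\|\le C\|\sigma\|$. Expanding each $c_N$ in its Fourier series shows that $\ev_\sigma=\ev_\sigma\circ(\Pi+Q)$. Hence $J_\sigma=\Pi(1-Q)^{-1}$ has the first two properties. By \eqref{eq:coefficient} and dominated convergence, $\Pi$ and $Q$ are coordinatewise continuous on bounded sets. This passes to the norm convergent series $\sum_k\Pi Q^k$.
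\end{proof}

Real even Gevrey functions of order less than $10/9$ belong to $\cA$, and every interval supports a Gevrey bump function of any given order greater than $1$. Convolving such a bump with itself, we fix an even function
\begin{equation}\label{eq:beta}
 \beta\in\cA\quad\text{with}\quad\operatorname{supp}\beta\subset[-1,1],\quad\hat\beta\ge0,\quad\hat\beta(0)=1 .
\end{equation}

\begin{lemma}\label{lem:singular}
There are an even $\sigma\in\cA$ and a Cantor set $K\subset[2,3]$ of positive Lebesgue measure such that $\sigma$ is injective on $K$ and $\sigma(K)$ has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $K\subset[2,3]$ be any Cantor set of positive measure, with bounded gaps $I_1,I_2,\dots$. Choose even non-constant functions $\sigma_k\in\cA$ with $\|\sigma_k\|\le2^{-k}$ that are non-decreasing on $[0,\pi]$ and constant on both components of $[0,\pi]\setminus I_k$. Put $\sigma=\sum_k\sigma_k$. Any two points of $K$ are separated by a gap, so $\sigma$ is injective on $K$. On $K$, the sum of the first $k$ terms takes $k+1$ values. So $\sigma(K)$ is covered by $k+1$ intervals of length $2^{1-k}$ for every $k$.
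\end{proof}

\section{A surface with infinitely many cylindrical ends}\label{sec:ends}

This section introduces the surface with all handles cut open. Its main result is Proposition \ref{prop:green}, which bounds the resolvent between two ends with a loss that depends only on the smaller of their indices.

Let $P$ be a sphere with eleven discs removed. We give it a metric that is a product near the boundary, with boundary circles of length $2\pi$. We call these circles the entrance, the eight exits and the two mouths. Take copies $P_j$, $j\ge0$, and glue the entrance of $P_{8j+i}$ to the $i$-th exit of $P_j$ for $1\le i\le8$. The indices thus form a rooted tree, in which $j$ has depth $O(\log(j+2))$. Close the entrance of $P_0$ by a disc $D$. To the mouths of $P_j$ attach flat half-cylinders $Z_{(j,+)}$ and $Z_{(j,-)}$, with coordinates $(t,s)\in[0,\infty)\times\TT$. All gluings respect orientations. The result is a complete surface $S_\infty$. We write $P_j^+$ for the union of $P_j$ with the parts $\{t\le4\}$ of its two cylinders.

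Put $r_j=\br j^{-1/3}$. Let $r=r_j$ on $Z_{(j,\pm)}$ and on $P_j$, except in collars of the exits. There $\log r$ interpolates monotonically between $\log r_j$ and $\log r_{8j+i}$ by means of a fixed cut-off function. Extend $r$ smoothly to $D$ with $1\le r\le3$, such that $r=3$ on a non-empty open set. All derivatives of $\log r$ are bounded, and $r_j^2$ decreases by a factor of at least $2^{2/3}$ from a parent to a child.

A fixed test function supported in $\{r=3\}$ has Rayleigh quotient $(C+\Lambda)/9$. So we can fix $\Lambda\ge4$ such that \eqref{eq:slow} holds and the bottom $E$ of the spectrum of $H$ on $S_\infty$ satisfies $E\le\Lambda/4$. Since $r\le1$ outside the compact set $D$, the essential spectrum lies in $[\Lambda,\infty)$. Hence $E$ is a simple isolated eigenvalue with a positive eigenfunction $\psi$.

Fix a non-zero smooth function $\chi\ge0$ supported in the interior of $D$, and normalise $\psi$ by $\br{\psi,\chi}=1$. The operator $H'=H+\br{\,\cdot\,,\chi}\chi$ is bounded below by $E$, has the same essential spectrum as $H$, and does not have $E$ as an eigenvalue. So $H'\ge E+2\eta$ for some $\eta\in(0,1]$. For complex $\zeta$ with $|\zeta|\le\eta$ we put
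\[
 R=R(\zeta)=(H'-E-\zeta)^{-1}.
\]
Then $\|R\|\le1/\eta$ and $R(0)\chi=\psi$. As $H'$ is real, $R$ is symmetric for the bilinear pairing $\int f_1f_2\,d\mu$.

\begin{notation}
In this section and the next, $C$ and $p$ denote positive constants that depend only on the data fixed so far and may increase from line to line. We put $\psi_j=\max_{P_j^+}\psi$.
\end{notation}

The equation $(A+\Lambda-Er^2)\psi=0$ has uniformly bounded coefficients on a surface of bounded geometry. Harnack's inequality, applied on one piece and then along the tree, gives
\begin{equation}\label{eq:harnack}
 C^{-1}\psi_j\le\psi\le\psi_j\ \text{ on }P_j^+,\qquad C^{-1}\br j^{-p}\le\psi_j\le C\br j^p .
\end{equation}
Let $\Omega_i$ be the union of $P_i$, all its descendants, and their cylinders.

\begin{lemma}\label{lem:branch}
Let $|\zeta|\le\eta$ and let $v\in L^2(\Omega_i,\mu)$ be a smooth solution of $(H-E-\zeta)v=0$. Let $b_i$ be the maximum of $|v|/\psi$ on the entrance of $P_i$. Then $|v|\le Cb_i\psi$ on every $P_j^+\subset\Omega_i$.
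\end{lemma}

\begin{proof}
Put $\varepsilon=r_i^2/2$ and $W_0=\Lambda-(E+\eta)r^2$. On $\Omega_i$ we have $r\le r_i$ and $W_0\ge\Lambda/2$. By concavity of $x\mapsto x^{1-\varepsilon}$,
\[
 (A+W_0)\psi^{1-\varepsilon}\ge\bigl(\varepsilon(\Lambda-Er^2)-\eta r^2\bigr)\psi^{1-\varepsilon}\ge0\quad\text{on }\Omega_i .
\]
Lemma \ref{lem:comparison} gives $|v|\le b_i\psi_i^\varepsilon\psi^{1-\varepsilon}$ on $\Omega_i$. By \eqref{eq:harnack}, this implies $|v|/\psi\le C^{r_i^2/2}b_i$ on $P_i^+$, and in particular on the entrances of the children of $P_i$. We repeat the argument along the path from $i$ to $j$. The product of the factors is bounded, since the exponents decrease geometrically.
\end{proof}

\begin{lemma}\label{lem:onesided}
Let $|\zeta|\le\eta$. Then $|R\chi|\le C\psi$ on every $P_j^+$. If $|f|\le1$ and $f$ is supported in $\{1\le t\le4\}\subset Z_{(k,\pm)}$, then $|Rf|\le C\br k^p\psi$ on every $P_j^+$.
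\end{lemma}

\begin{proof}
The function $v=Rf$ satisfies $\|v\|\le C$ and
\[
 (A+\Lambda-(E+\zeta)r^2)v=r^2(f-\br{v,\chi}\chi).
\]
Interior estimates give $|v|\le Cr_j^{-n/2}$ on $P_j^+$. Together with \eqref{eq:harnack}, this proves the claim for $j\le8k+8$. Every larger $j$ has an ancestor $i$ with $k<i\le8k+8$. The right-hand side of the equation vanishes on $\Omega_i$, so Lemma \ref{lem:branch} applies. The same argument with $k=0$ treats $R\chi$.
\end{proof}

For $\alpha=(j,\pm)$ let $|v|_\alpha$ denote the maximum of $|v|$ on the circle $\{t=3\}\subset Z_\alpha$.

\begin{proposition}\label{prop:green}
Let $|\zeta|\le\eta$ and $\alpha=(j,\pm)$. Let $f$ satisfy $|f|\le1$ and be supported in the part $\{1\le t\le2\}$ of a cylinder attached to $P_k$. Then
\[
 |R\chi|_\alpha\le C\psi_j,\qquad|\br{Rf,\chi}|\le C\psi_kr_k^n,\qquad|Rf|_\alpha\le C\br{\min(j,k)}^p\,\psi_j\psi_kr_k^n .
\]
\end{proposition}

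\begin{proof}
The first two estimates follow from Lemma \ref{lem:onesided} and the symmetry of $R$. If $k\le j$, the third follows from the same lemma and the bound $\psi_kr_k^n\ge C^{-1}\br k^{-p}$.

Assume that $j<k$. For every $f'$ with $|f'|\le1$ supported in $\{2\le t\le4\}\subset Z_\alpha$, we have
\[
 \Bigl|\int f'\,Rf\,d\mu\Bigr|=\Bigl|\int f\,Rf'\,d\mu\Bigr|\le C\br j^p\psi_kr_k^n .
\]
This bounds the $L^1(\mu)$-norm of $Rf$ on that annulus, where $Rf$ solves the homogeneous equation. An interior estimate gives $|Rf|_\alpha\le Cr_j^{-n}\br j^p\psi_kr_k^n$, and we conclude by \eqref{eq:harnack}.
\end{proof}

\section{Prescribing a band function}\label{sec:band}

We now close the handles. Let $L=(L_j)_{j\ge0}$ be a sequence of lengths $L_j\ge6$. Remove the parts $\{t\ge L_j\}$ of $Z_{(j,\pm)}$ from $S_\infty$ and identify
\begin{equation}\label{eq:glue}
 (t,s)\in Z_{(j,+)}\quad\text{with}\quad(L_j-t,-s)\in Z_{(j,-)},\qquad0<t<L_j .
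\end{equation}
In the resulting complete surface $S_L$, the two mouths of $P_j$ are joined by a cylinder of length $L_j$. We define a $\ZZ$-covering $\tilde S_L\to S_L$ by taking copies of the truncated surface indexed by $m\in\ZZ$ and gluing $Z_{(j,+)}$ in copy $m$ to $Z_{(j,-)}$ in copy $m+j$.

The function $r$ and the operator $H$ are defined on both surfaces. Let $H_\theta$ be $H$ acting on functions on $\tilde S_L$ with $u(m\cdot x)=e^{-im\theta}u(x)$ and $|u|\in L^2(S_L,\mu)$. By Section \ref{sec:weighted}, it is essentially self-adjoint on smooth functions with compact support in $S_L$. So its domain contains every such $u$ for which $Hu$, taken in the sense of distributions, is square integrable over $S_L$. The Fourier transform on $\ZZ$ identifies $H$ on $\tilde S_L$ with $\int^\oplus_\TT H_\theta\,d\theta/2\pi$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:band}
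For every even $\sigma\in\cA$ of sufficiently small norm there are lengths $L_j\asymp\br j^{5/6}$ such that $E+\sigma(\theta)$ is an eigenvalue of $H_\theta$ whenever $1\le|\theta|\le\pi$.
\end{theorem}

We expand in the number of tunnelling events, in the spirit of the multiple well analysis of Helffer and Sj\"ostrand \cite{HS}.

\begin{notation}\label{not:parameters}
Let $B\ge3$ and $\delta>0$ be parameters with $\delta B$ sufficiently small. Put $\kappa_j=(\Lambda-Er_j^2)^{1/2}$. For $x=(x_j)_{j\ge0}$ with $x_j\in[B^{-1},B]$, define $L_j$ by
\begin{equation}\label{eq:amplitude}
 a_j:=r_j^{n-2}\psi_j^2e^{-\kappa_jL_j}=\delta x_jw_j .
\end{equation}
We put $\vartheta=\log(B/\delta)$ and $\rho=\min(\eta,1/\vartheta)$. Constants $C$, $p$ and those implied by $O(\cdot)$ do not depend on $B$, $\delta$ or $x$.
\end{notation}

By \eqref{eq:harnack},
\begin{equation}\label{eq:length}
 \kappa_jL_j=j^{5/6}-\log(\delta x_j)+O(\log(j+2)).
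\end{equation}
So $\inf_jL_j\to\infty$ as $\delta B\to0$. For fixed $B$ and $\delta$ we have $L_j\asymp\br j^{5/6}$.

Fix a smooth real function $\xi$ on $\RR$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$, and put $\xi_j(t)=\xi(t-L_j)$. For $\alpha=(j,\pm)$ write $\bar\alpha=(j,\mp)$ and $\nu(\alpha)=\pm j$. Given a function $v$ on $S_\infty$, consider
\[
 \xi_jHv-H(\xi_jv)=r_j^{-2}(\xi_j''v+2\xi_j'\partial_tv)\quad\text{on }Z_\alpha .
\]
We transplant this function to $Z_{\bar\alpha}$ by \eqref{eq:glue}, extend it by zero, and call the result $T_\alpha v$. It is supported in $\{1\le t\le2\}\subset Z_{\bar\alpha}$.

\begin{lemma}\label{lem:transfer}
Let $\alpha=(j,\pm)$ and $|\zeta|\le\rho$. If $v\in L^2(S_\infty,\mu)$ solves $(H-E-\zeta)v=0$ on $\{t>2\}\subset Z_\alpha$, then
\[
 \sup|T_\alpha v|\le Cr_j^{-2}e^{-\kappa_jL_j}\,|e^{\tau(j)\zeta}|\,|v|_\alpha .
\]
Moreover, $C^{-1}a_j\le\br{T_\alpha\psi,\psi}\le Ca_j$.
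\end{lemma}

\begin{proof}
Put $\kappa=(\Lambda-(E+\re\zeta)r_j^2)^{1/2}$. Lemma \ref{lem:comparison} gives $|v|\le|v|_\alpha e^{-\kappa(t-3)}$ for $t\ge3$. With an interior gradient estimate, we obtain $\sup|T_\alpha v|\le Cr_j^{-2}e^{-\kappa L_j}|v|_\alpha$. By Taylor's formula,
\[
 \kappa L_j=\kappa_jL_j-\frac{r_j^2L_j}{2\kappa_j}\re\zeta+O(|\zeta|^2r_j^4L_j).
\]
From \eqref{eq:length}, $r_j^2=\br j^{-2/3}$ and $\kappa_j^{-2}=\Lambda^{-1}+O(r_j^2)$ we get $r_j^4L_j=O(\vartheta)$ and $r_j^2L_j/(2\kappa_j)=\tau(j)+O(\vartheta)$. Since $|\zeta|\vartheta\le1$, the first estimate follows.

For the second, put $\kappa_{j,q}=(\kappa_j^2+q^2)^{1/2}$. In the coordinates of $Z_\alpha$, the restriction of $\psi$ to $Z_\alpha$ and the transplant of its restriction to $Z_{\bar\alpha}$ have expansions
\[
 u_1=\sum_qb_qe^{iqs}e^{-\kappa_{j,q}t},\qquad u_2=\sum_qb_q'e^{iqs}e^{-\kappa_{j,q}(L_j-t)}.
\]
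Positivity of $\psi$ and \eqref{eq:harnack} give $|b_q|\le b_0\asymp\psi_j$ and $|b_q'|\le b_0'\asymp\psi_j$. Integration by parts and $\int\xi_j'\,dt=-1$ yield
\[
 \br{T_\alpha\psi,\psi}=r_j^{n-2}\iint\xi_j'\,(u_2\partial_tu_1-u_1\partial_tu_2)\,dt\,ds
 =4\pi r_j^{n-2}\sum_q\kappa_{j,q}b_qb_{-q}'e^{-\kappa_{j,q}L_j}.
\]
Once $\inf_jL_j$ is large, the terms with $q\ne0$ contribute at most half of the term with $q=0$ in absolute value. That term is comparable to $a_j$.
\end{proof}

The next proposition reduces the eigenvalue problem to a scalar equation. At $\zeta=0$, its $N$-th Fourier coefficient is governed by the length of the $N$-th handle.

\begin{proposition}\label{prop:secular}
There are holomorphic functions $F_N=F_{-N}$, $N\in\ZZ$, on $\{|\zeta|<\rho\}$ with the following properties.
\begin{enumerate}
\item[(i)] $|F_N(\zeta)|\le Cw_N$. The Taylor coefficients of $F_N$ are real and depend continuously on $x$ in the product topology.
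\item[(ii)] For $N\ge0$,
\[
 (C^{-1}x_N-C\delta B^2)\,\delta w_N\le F_N(0)\le(Cx_N+C\delta B^2)\,\delta w_N .
\]
\item[(iii)] If $\zeta$ is real and $F(\theta,\zeta):=\sum_NF_N(\zeta)e^{iN\theta+\tau(N)\zeta}$ vanishes, then $E+\zeta$ is an eigenvalue of $H_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a word $\ba=(\alpha_1,\dots,\alpha_\ell)$ with $\ell\ge1$ and $\alpha_i=(j_i,\pm)$, put
\[
 \nu(\ba)=\sum_i\nu(\alpha_i),\qquad f_{\ba}=T_{\alpha_\ell}R\cdots T_{\alpha_1}R\chi,\qquad c_{\ba}(\zeta)=\br{Rf_{\ba},\chi}.
\]
The function $c_{\ba}$ is holomorphic, real on the real axis, and continuous in the finitely many $x_j$ on which it depends. Applying Proposition \ref{prop:green} and Lemma \ref{lem:transfer} alternately gives
\begin{equation}\label{eq:word}
 |c_{\ba}(\zeta)|\le C^\ell\prod_{i=1}^\ell a_{j_i}|e^{\tau(j_i)\zeta}|\prod_{i=1}^{\ell-1}\br{\min(j_i,j_{i+1})}^p .
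\end{equation}
The norm $\|f_{\ba}\|$ satisfies the same bound with an additional factor $\br{j_\ell}^p$.

Let $N=\nu(\ba)$ and let $i_0$ be a position at which $j_i$ is maximal. For $0\le y\le y'$ we have $(y'+y)^{5/6}\le y'^{\,5/6}+\frac56y^{5/6}$. Using this repeatedly, together with $|N|\le\sum_ij_i$, we get
\[
 \prod_iw_{j_i}\le w_N\prod_{i\ne i_0}e^{-j_i^{5/6}/6}.
\]
Since $\tau$ is even and subadditive, $|\sum_i\tau(j_i)-\tau(N)|\le2\sum_{i\ne i_0}\tau(j_i)$. The last product in \eqref{eq:word} is at most $\prod_{i\ne i_0}\br{j_i}^p$, as one sees by assigning each pair $(i,i+1)$ to its member further from $i_0$. Finally, once $N$, $i_0$ and the other letters are given, there are at most two choices for $\alpha_{i_0}$. As $\sum_j\br j^pe^{2\tau(j)-j^{5/6}/6}$ converges, we conclude that
\begin{equation}\label{eq:wordsum}
 \sum_{\substack{\ba\text{ of length }\ell\\ \nu(\ba)=N}}|c_{\ba}(\zeta)e^{-\tau(N)\zeta}|\le(C\delta B)^\ell w_N .
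\end{equation}
We may assume that $C\delta B\le1/2$ and define
\[
 F_N(\zeta)=e^{-\tau(N)\zeta}\sum_{\nu(\ba)=N}c_{\ba}(\zeta)\quad(N\ne0),\qquad
 F_0(\zeta)=\br{R\chi,\chi}-1+\sum_{\nu(\ba)=0}c_{\ba}(\zeta).
\]
Then (i) follows from \eqref{eq:wordsum}, whose derivation gives a summable majorant independent of $x$. At $\zeta=0$ we have $\br{R\chi,\chi}=1$, and a word of length one contributes $\br{T_\alpha\psi,\psi}$. So (ii) follows from Lemma \ref{lem:transfer} and from \eqref{eq:wordsum} for $\ell\ge2$.

It remains to prove (iii) and the symmetry in $N$. The series $f=\sum_{\ba}e^{i\nu(\ba)\theta}f_{\ba}$ converges absolutely in $L^2$. Put $v=R(\chi+f)$, so that $\br{v,\chi}=1+F(\theta,\zeta)$. By interior estimates, each $T_\alpha$ may be applied termwise to the series for $v$. This gives $f=\sum_\alpha e^{i\nu(\alpha)\theta}T_\alpha v$, and therefore
\begin{equation}\label{eq:cell}
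 (H-E-\zeta)v=\sum_\alpha e^{i\nu(\alpha)\theta}T_\alpha v-F(\theta,\zeta)\chi .
\end{equation}

Multiply $v$ by $\xi_j$ on each $Z_{(j,\pm)}$, and let $v_m$ be the resulting function placed on the $m$-th copy in $\tilde S_L$. Define $\chi_m$ in the same way. Put $u=\sum_me^{-im\theta}v_m$. At most two terms are non-zero at any point, and $|u|\in L^2(S_L,\mu)$. When we apply $H$, the cut-off on $Z_\alpha$ in copy $m$ produces the term $-e^{-im\theta}T_\alpha v$ in copy $m+\nu(\alpha)$. These terms cancel those coming from the sum in \eqref{eq:cell}. Hence
\[
 (H_\theta-E-\zeta)u=-F(\theta,\zeta)\sum_me^{-im\theta}\chi_m .
\]
If $F(\theta,\zeta)=0$, then $\br{v,\chi}=1$, so $u\ne0$. This proves (iii).

For every real $\zeta$, the scalar product of the last identity with $u$ shows that $F(1+\bar F)$ is real. So $F(\,\cdot\,,\zeta)$ is real-valued. Its Fourier coefficients are real as well, and hence $F_N=F_{-N}$.
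\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
With $\beta$ as in \eqref{eq:beta}, put $y=(w_N\beta)_N\in\cX$. Then $\ev_\sigma(y)$ vanishes for $1\le|\theta|\le\pi$, and
\[
 w_N\le(\Pi y)_N=\sum_qw_{N-q}\hat\beta(q)\le Cw_N .
\]
Assume that $\|\sigma\|\le\rho/2$. By Proposition \ref{prop:secular}(i) and Cauchy's estimates, the sequence $c(x)=(F_N\circ\sigma)_N$ lies in $\cX$ and has distance at most $C\|\sigma\|/\rho$ from $(F_N(0))_N\in\cX_0$. Its coordinates depend continuously on $x$. Put
\[
 G(x)=J_\sigma\bigl(c(x)-\delta y\bigr)\in\cX_0 .
\]
By Lemma \ref{lem:normalform}, each $G_N$ is continuous and
\[
 \bigl|G_N(x)-F_N(0)+\delta(\Pi y)_N\bigr|\le C\|\sigma\|w_N/\rho .
\]
Writing $e=C\delta B^2+C\|\sigma\|/(\delta\rho)$, we obtain from Proposition \ref{prop:secular}(ii) that
\[
 C^{-1}x_N-C-e\le\frac{G_N(x)}{\delta w_N}\le Cx_N-1+e\qquad(N\ge0).
\]
Choose first $B$ large, then $\delta$ small, and then a bound on $\|\sigma\|$. In this way we achieve that $G_N(x)<0$ whenever $x_N=B^{-1}$ and $G_N(x)>0$ whenever $x_N=B$.

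Consider the self-map of the compact convex set $\prod_{N\ge0}[B^{-1},B]$ whose $N$-th coordinate is the point of $[B^{-1},B]$ nearest to $x_N-G_N(x)$. By the Schauder--Tychonoff theorem it has a fixed point $x$. The sign conditions force every $x_N$ to be an interior point. So $G_N(x)=0$ for $N\ge0$, and by symmetry for all $N$. Applying $\ev_\sigma$, we find
\[
 F(\theta,\sigma(\theta))=\ev_\sigma(c(x))(\theta)=\delta\ev_\sigma(y)(\theta)=0\qquad\text{for }1\le|\theta|\le\pi .
\]
The theorem now follows from Proposition \ref{prop:secular}(iii).
\end{proof}

\section{Singular continuous spectrum on coverings}\label{sec:cover}

We finally transfer Theorem \ref{thm:band} to a given covering. The next proposition is the only place where the deck group enters.

\begin{proposition}\label{prop:embedding}
Let $\tilde X\to X$ be as in Theorem \ref{thm:B}, with $\dim X=n$, and let $g_0$ be a smooth metric on $X$. If $L_j\asymp\br j^{5/6}$, then there is a smooth open embedding $\Phi:S_L\times\BB^{n-2}\to X$ such that $\Phi^*g_0$ is uniformly equivalent to $r^2(g_{S_L}\oplus g_{\mathrm{eucl}})$ and $\Phi$ lifts to an embedding $\tilde S_L\times\BB^{n-2}\to\tilde X$.
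\end{proposition}

\begin{proof}
In this proof, $c$ and $C$ denote positive constants independent of $j$. Let $z\in\Gamma$ be quadratically distorted. The holonomies of orientation preserving loops form a subgroup of index at most two. After replacing $z$ by $z^2$, the element $z$ lies in this subgroup and is quadratically distorted there. Fix a finite symmetric generating set $\mathcal S$ of the subgroup that contains the identity.

Represent $\mathcal S$ by an embedded wedge of orientation preserving loops. A regular neighbourhood of it is an orientable $1$-handlebody. Hence an open subset of $X$ can be identified with
\[
 U=O\times(-2,2)^{n-2}\subset\RR^2\times\RR^2\times\RR^4\times\RR^{n-8},
\]
where $O\subset\RR^2$ is a disc with holes containing $0$. We can arrange that $g_0$ is uniformly equivalent to the Euclidean metric on $U$ and that every element of $\mathcal S$ is the holonomy of a loop in $O$ based at $0$. We embed the graph underlying $S_L$ into $U$ and then thicken it.

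\emph{The tree.} Label the eight children of each index by the vectors in $\{\pm1\}^3$. If $j$ is reached from the root through labels $e_1,\dots,e_l$, then $2^{-l}\asymp r_j$. We put
\[
 q_j=\Bigl(\sum_{i=1}^l2^{-i}e_i,\ 2^{-l}\Bigr)\in\RR^4,\qquad p_j=(0,0,q_j,0),
\]
and join each $p_j$ to its children by segments. The eight segments leaving $q_j$ lie in the slab between heights $2^{-l-1}$ and $2^{-l}$. They lie over the concentric half-size cube of the dyadic cube belonging to $j$. So two disjoint cells of the tree, at scales $r_j$ and $r_k$, have distance at least $c\max(r_j,r_k)$.

\emph{The loops.} Write $z^j$ as a product of exactly $k_j\ge2$ elements of $\mathcal S$, where $k_j\asymp\br j^{1/2}$. For every element of $\mathcal S$ fix an immersed loop $[0,1]\to O$ representing it, which near both ends follows one fixed parametrised line through $0$. Concatenation gives immersions $\gamma_j:\RR/k_j\ZZ\to O$ with holonomy $z^j$ and uniformly bounded derivatives. There is $t_0>0$ such that $|\gamma_j(t)-\gamma_j(t')|\ge c|t-t'|$ whenever $|t-t'|\le t_0$.

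A square of side $C\sqrt{k_j}$ in $\ZZ^2$ contains a simple closed lattice path with $2k_j$ steps. Rescale it by $ck_j^{-1/2}$, and note that $k_j^{-1/2}\ge cr_j$. Traverse each step in time $1/2$ with a fixed smooth parametrisation that rests briefly at both ends. This gives curves $\gamma_j^*:\RR/k_j\ZZ\to[-1,1]^2$ with uniformly bounded derivatives, vanishing on a fixed neighbourhood of $t=0$, such that $|\gamma_j^*(t)-\gamma_j^*(t')|\ge cr_j$ whenever $t$ and $t'$ have distance at least $t_0$. We attach to $p_j$ the loop
\[
 \lambda_j(t)=(\gamma_j(t),\gamma_j^*(t),q_j,0).
\]
It has holonomy $z^j$, uniformly bounded curvature, and length comparable to $k_j\asymp r_jL_j$. It satisfies
\[
 |\lambda_j(t)-\lambda_j(t')|\ge c\min\bigl(r_j,\operatorname{dist}(t,t')\bigr).
\]
The coordinate $q_j$ separates it from the other loops and from the edges not incident to $p_j$.

\emph{Thickening.} By these estimates there are disjoint balls about the points $p_j$, of radii comparable to $r_j$, which meet the graph in radial segments. Up to similarity only finitely many configurations of segments occur. Outside the balls, the edges have disjoint embedded normal tubes with radii comparable to the corresponding $r_j$.

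The surface $S_L$ bounds a three-dimensional handlebody $\mathcal N$. It consists of one vertex piece for each $j$, a solid cylinder of fixed length for each edge of the tree, and a solid cylinder of length $L_j$ for each loop. The vertex pieces have finitely many isometry types. Using a collar of the boundary, it suffices to embed $\mathcal N\times\BB^{n-3}$ so that lengths on the pieces belonging to $j$ are multiplied by factors comparable to $r_j$.

For each of the finitely many configurations, fix an orientation preserving embedding of the vertex piece times $\BB^{n-3}$ into the model ball. We choose it so that the legs end along the radial segments as round products $\BB^2\times\BB^{n-3}$ of small radius. We use scaled copies of these embeddings at all vertices. Along an edge, we parametrise proportionally to arc length and carry $\BB^2\times\BB^{n-3}$ along a parallel normal frame. The frames prescribed at the two ends differ by an element of $\mathrm{SO}(n-1)$, and the radii by a bounded factor. We interpolate both along the edge. Its length is at least $cr_j$, so this has uniformly bounded distortion. This defines $\Phi$ with the required metric property.

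The image of $S_L$ with its handles removed lies in a simply connected neighbourhood of the tree, and the $j$-th handle has holonomy $z^j$. So $\Phi$ lifts to $\tilde S_L\times\BB^{n-2}$, equivariantly for $m\mapsto z^m$. The lift is injective because $z$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Multiplying a metric by a constant divides its Laplacian by that constant. So we may assume that $\|\sigma\|$ is small. Let $L$ be given by Theorem \ref{thm:band}, $\Phi$ by Proposition \ref{prop:embedding}, and $(Y,h,\varphi)$ by Lemma \ref{lem:fibre}. Define
\[
 g=\Phi_*\bigl(r^2(g_{S_L}\oplus h)\bigr)\ \text{ on }\Phi(S_L\times Y),\qquad g=g_0\ \text{ elsewhere}.
\]
This is a measurable metric on $X$.

Regard $\tilde S_L\times Y$ as an open subset of $\tilde X$. Extension by zero gives an isometry
\[
 V:L^2(\tilde S_L,\mu)\to L^2(\tilde X,\mathrm{vol}_g),\qquad Vf=f\otimes\varphi .
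\]
For $f\in C_c^\infty(\tilde S_L)$, the function $Vf$ lies in $H^1(\tilde X)$ and has compact support in $\tilde S_L\times Y$. By \eqref{eq:separation}, it lies in the domain of $\Delta_g$, and $\Delta_gVf=VHf$. Since $C_c^\infty(\tilde S_L)$ is a core for $H$, the isometry $V$ intertwines the resolvents of $H$ and $\Delta_g$. So $H\cong\int^\oplus H_\theta\,d\theta/2\pi$ is a direct summand of $\Delta_g$.

The projections onto $\ker(H_\theta-E-\sigma(\theta))$ form a measurable field, and they are non-zero for $\theta\in[1,\pi]$ by Theorem \ref{thm:band}. A measurable field of unit vectors in their ranges identifies multiplication by $E+\sigma$ on $L^2([1,\pi])$ with a direct summand of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:C} to the function $\sigma$ of Lemma \ref{lem:singular}. The spectral measure of the vector $1_K\in L^2([1,\pi])$ is the image of Lebesgue measure on $K$ under $E+\sigma$. It is non-zero, and it is atomless because $\sigma$ is injective on $K$. It is supported on the Cantor set $E+\sigma(K)$, which has Hausdorff dimension zero.
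\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
One direction is Proposition \ref{prop:abelian}. Assume that $\Gamma$ is not virtually abelian. Being finitely generated, it has a torsion-free nilpotent subgroup of finite index, and this subgroup is not abelian. Choose an element $v$ of its second centre that is not central, and an element $u$ of the subgroup with $z=[u,v]\ne e$. Then $z$ has infinite order and commutes with $u$ and $v$, so $[u^k,v^l]=z^{kl}$. Writing $N=k^2+l$ with $0\le l\le2k$, we get $z^N=[u^k,v^k][u^l,v]$. Hence $z$ is quadratically distorted, and Theorem \ref{thm:B} applies.
\end{proof}

\end{document}
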